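\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks

\title{\bf A Characterization of Fair Additive Welfarist Rules\\ for Integer and Normalized Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maximizing $\sum_i f(u_i)$ over the allocations of indivisible goods always yields envy-freeness up to one good only if $f$ is logarithmic, but other functions qualify when utilities are integral or normalized.
We determine these functions in three cases left open by Celine, Suksompong, and Yuen.
For integer utilities, as well as for normalized integer utilities with at least three agents, they are, up to scaling and tie-breaking, the functions whose increments interlace those of the logarithm.
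For normalized real utilities with two agents, they are the concave transformations of the logarithm.
\end{abstract}

\section{Introduction} \label{sec:intro}

A standard way to divide indivisible goods is to fix an increasing function~$f$ and select an allocation that maximizes the sum of $f$ over the agents' utilities.
Such rules are called \emph{additive welfarist} \citep{Moulin03}.
The best known is \emph{maximum Nash welfare (MNW)}, given by $f(x) = \ln x$, whose allocations are Pareto optimal and satisfy \emph{envy-freeness up to one good (EF1)} \citep{CaragiannisKuMo19}.
When utilities are arbitrary nonnegative reals, no other additive welfarist rule ensures EF1 \citep{Suksompong23}.\footnote{\citet{YuenSu23} proved the same for welfare functions that need not be additive, and \citet{CelineSuTe26} further weakened EF1 to envy-freeness or proportionality up to any fixed number of goods.}

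In practice, utilities are seldom reported as arbitrary reals.
On the platform Spliddit, for example, every agent distributes the same number of points among the goods, so utilities are both \emph{integral} and \emph{normalized} \citep{GoldmanPr14}.
Either restriction can make room for other rules.
With integer utilities, EF1 is also ensured by the harmonic numbers $f(x) = 1 + 1/2 + \dots + 1/x$ \citep{MontanariScSu25}.
With two agents and normalized utilities, it is ensured by certain power means \citep{EckartPsVe24}.

Exactly which functions become available?
\citet{CelineSuYu24} studied this question systematically.
They answered it for identical-good, binary, and two-value profiles, and showed that the logarithm remains the only option for normalized real utilities with three or more agents.
Three cases stayed open (see their Table~1).
For integer utilities, they gave a necessary condition and a sufficient condition, called Conditions~6a and~6b.
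For normalized integer utilities, the precise condition was likewise unknown.
For normalized real utilities with two agents, they showed that concavity is necessary and that a stronger requirement, their Condition~2, is sufficient.

In this note, we settle the first and third cases, as well as the second case for three or more agents.
For integer utilities, with or without normalization, the answer is that the increments of~$f$ must interlace those of a multiple of the logarithm (\Cref{thm:integer}).
In particular, Conditions~6a and~6b are equivalent, and the gap between them can be replaced by two explicit bounds on each increment.
For two agents with normalized real utilities, the answer is that $f$ must be a concave function of $\ln x$ (\Cref{thm:two}).
Neither result assumes that $f$ is continuous.

\section{Preliminaries}

There is a set $N = \{1,\dots,n\}$ of $n\ge 2$ agents and a finite set~$G$ of goods.
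Agent~$i$ has a value $u_i(g)\ge 0$ for each good~$g$, and her utility for $S\subseteq G$ is $u_i(S) = \sum_{g\in S}u_i(g)$.
These data form a \emph{profile}.
A profile is \emph{integer} if all values $u_i(g)$ are integers, and \emph{normalized} if $u_i(G)$ is the same for all~$i$; the common total may vary between profiles.
An \emph{allocation} $A = (A_1,\dots,A_n)$ partitions $G$ into possibly empty bundles, one for each agent.
It \emph{violates EF1 for the pair $(i,j)$} if $A_j\ne\emptyset$ and $u_i(A_j\setminus\{g\}) > u_i(A_i)$ for every $g\in A_j$, and it is \emph{EF1} if there is no such pair.
As in the earlier characterizations, we consider only profiles in which some allocation gives every agent positive utility.

Throughout, $f\colon[0,\infty)\rightarrow[-\infty,\infty)$ is strictly increasing, so only $f(0)$ can be infinite.
An allocation~$A$ is \emph{optimal} if it maximizes the \emph{welfare} $\sum_{i\in N}f(u_i(A_i))$.
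We say that $f$ \emph{admits EF1} on a class of profiles if every profile in the class has an optimal allocation that is EF1.
It \emph{guarantees EF1} on the class if all optimal allocations of these profiles are EF1.
The two notions correspond to favorable and to arbitrary tie-breaking, respectively.

By our assumption on profiles, optimal allocations have finite welfare and are therefore Pareto optimal.
In particular, a good that somebody values positively is always given to an agent who values it positively.
We also use the following observation of \citet{CaragiannisKuMo19}.
If an optimal allocation~$A$ violates EF1 for $(i,j)$, then there is a good $g\in A_j$ such that
\begin{align}
\label{eq:good}
u_i(g) > 0,\qquad u_j(g) > 0,\qquad\text{and}\qquad
\frac{u_j(A_j\setminus\{g\})}{u_j(g)} \ge \frac{u_i(A_j\setminus\{g\})}{u_i(g)}.
\end{align}
Indeed, among the goods in~$A_j$ that agent~$i$ values positively, let $g$ minimize $u_j(g)/u_i(g)$.
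Then $u_j(g) > 0$ by Pareto optimality, and $u_j(g')\ge u_i(g')\cdot u_j(g)/u_i(g)$ for every $g'\in A_j$.
Summing over $g'\ne g$ gives~\eqref{eq:good}.

\section{The Results}

We begin with integer utilities.
For positive integers $k$ and~$t$, let
\[
P_k(t) := f((k+1)t-1) - f(kt-1)
\qquad\text{and}\qquad
Q_k(t) := f((k+1)t) - f(kt).
\]
These quantities are positive, and all of them are finite except possibly $P_1(1)$.

\begin{theorem}
\label{thm:integer}
Let $\mathcal{C}$ be either the class of integer profiles with $n\ge 2$ agents, or the class of normalized integer profiles with $n\ge 3$ agents, where $n$ is fixed.
\begin{enumerate}[label=(\alph*)]
\item The function $f$ admits EF1 on $\mathcal{C}$ if and only if there is a constant $\alpha > 0$ such that
\begin{align}
\label{eq:interlace}
f(k+1) - f(k) \;\le\; \alpha\ln\left(1+\frac1k\right) \;\le\; f(k) - f(k-1)
\quad\text{for every integer } k\ge 1. \tag{*}
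\end{align}
\item The function $f$ guarantees EF1 on $\mathcal{C}$ if and only if \eqref{eq:interlace} holds for some $\alpha > 0$ and there are no positive integers $k,a,b$ with $P_k(b) = Q_k(a)$.
\end{enumerate}
\end{theorem}

The extra requirement in~(b) only concerns boundary cases.
Summing \eqref{eq:interlace} over consecutive integers gives $Q_k(a)\le\alpha\ln(1+1/k)\le P_k(b)$.
The requirement therefore holds whenever the left inequality in~\eqref{eq:interlace} is always strict, or the right one is always strict.

The proof relies on two lemmas.
The first, which is the main step, shows that any function satisfying $P_k(b)\ge Q_k(a)$ is pinned to a single logarithm.\footnote{Comparing the growth of a monotone function along the powers of different integers is a classical way to identify the logarithm; compare the theorem of \citet{Erdos46} on monotone additive functions.}

\begin{lemma}
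\label{lem:rigid}
If $P_k(b)\ge Q_k(a)$ for all positive integers $k,a,b$, then \eqref{eq:interlace} holds for some $\alpha > 0$.
\end{lemma}

\begin{proof}
Let $p_k := \inf_b P_k(b)$ and $q_k := \sup_a Q_k(a)$.
By assumption, $0 < q_k\le p_k\le P_k(2) < \infty$.

Fix positive integers $k$ and~$r$, and let $t_j := 2k^{r-1-j}(k+1)^j$ for $j\in\{0,\dots,r-1\}$.
We have $kt_0 = 2k^r$ and $(k+1)t_{r-1} = 2(k+1)^r$, while $(k+1)t_j = kt_{j+1}$ for $j\le r-2$.
Hence the sums $\sum_j Q_k(t_j)$ and $\sum_j P_k(t_j)$ telescope, and we obtain
\begin{align}
f\big(2(k+1)^r\big) - f\big(2k^r\big) &\le rq_k, \label{eq:upper}\\
f\big(2(k+1)^r-1\big) - f\big(2k^r-1\big) &\ge rp_k. \label{eq:lower}
\end{align}
Every argument of~$f$ here is at least~$1$, so all terms are finite.

For $k = 1$, these two inequalities and the monotonicity of~$f$ yield
\[
f(1) + rp_1 \le f(2^{r+1}-1) \le f(2^{r+1}) \le f(2) + rq_1 \le f(2) + rp_1.
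\]
Thus $f(2^r)/r\rightarrow p_1$ as $r\rightarrow\infty$.
Let $\alpha := p_1/\ln 2 > 0$.
Since $f$ is increasing and every positive integer lies between two consecutive powers of~$2$, we get $f(t)/\ln t\rightarrow\alpha$ as $t\rightarrow\infty$.
Consequently, for every positive integer~$c$, both $f(2c^r)/r$ and $f(2c^r-1)/r$ tend to $\alpha\ln c$; for $c = 1$ this is trivial.

Now take any~$k$, divide \eqref{eq:upper} and \eqref{eq:lower} by~$r$, and let $r\rightarrow\infty$.
This gives
\[
\alpha\ln\left(1+\frac1k\right) \le q_k \le p_k \le \alpha\ln\left(1+\frac1k\right),
\]
so $p_k = q_k = \alpha\ln(1+1/k)$.
Finally, $f(k+1) - f(k) = Q_k(1)\le q_k$ and $f(k) - f(k-1) = P_k(1)\ge p_k$, which is~\eqref{eq:interlace}.
\end{proof}

The second lemma compares what one agent gains with what another loses when a good changes hands.

\begin{lemma}
\label{lem:transfer}
Assume that \eqref{eq:interlace} holds, and let $a,b,x\ge 1$ and $y\ge 0$ be integers with $x/a\ge (y+1)/b$.
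Then
\[
f(y+b) - f(y) \ge f(x+a) - f(x).
\]
If equality holds, then $P_p(b') = Q_p(a')$ for some positive integers $p,a',b'$.
\end{lemma}

\begin{proof}
Sum the right inequality of~\eqref{eq:interlace} over $k\in\{y+1,\dots,y+b\}$, and the left inequality over $k\in\{x,\dots,x+a-1\}$.
We get
\[
f(y+b) - f(y) \ge \alpha\ln\left(1+\frac{b}{y+1}\right) \ge \alpha\ln\left(1+\frac{a}{x}\right) \ge f(x+a) - f(x).
\]

Suppose that the two ends are equal.
Then $x/a = (y+1)/b$, and each of the inequalities that we summed is an equality.
Write the common ratio as $p/q$ in lowest terms, so that
\[
x = pa',\qquad a = qa',\qquad y+1 = pb',\qquad b = qb'
\]
for some positive integers $a',b'$.
The first $b'$ equalities of the first sum, namely those with $pb'\le k < (p+1)b'$, add up to $P_p(b') = \alpha\ln(1+1/p)$.
The first $a'$ equalities of the second sum, namely those with $pa'\le k < (p+1)a'$, add up to $Q_p(a') = \alpha\ln(1+1/p)$.
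\end{proof}

We can now prove the characterization.

\begin{proof}[Proof of \Cref{thm:integer}]
We first show that the conditions are sufficient on all integer profiles.
Assume that \eqref{eq:interlace} holds, and let $A$ be an optimal allocation that violates EF1 for $(i,j)$.
Take $g$ as in~\eqref{eq:good}, and let
\[
y := u_i(A_i),\qquad b := u_i(g),\qquad x := u_j(A_j\setminus\{g\}),\qquad a := u_j(g).
\]
Since utilities are integers, the violation implies that $u_i(A_j\setminus\{g\})\ge y+1$.
By~\eqref{eq:good}, we have $x/a\ge(y+1)/b$, and in particular $x\ge 1$.
Let $B$ be the allocation obtained from~$A$ by moving~$g$ to agent~$i$.
By \Cref{lem:transfer}, the welfare of~$B$ is at least that of~$A$.
Hence $B$ is also optimal, and the inequality in \Cref{lem:transfer} is an equality.

Under the condition in~(b), this equality is impossible, so every optimal allocation is EF1.
For~(a), note that $b/(y+1)\ge a/x > a/(x+1)$, which means that
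\[
(y+b+1)(x+1) > (y+1)(x+a+1).
\]
The product $\prod_{h\in N}(u_h(\cdot)+1)$ is therefore strictly larger for~$B$ than for~$A$.
It follows that an optimal allocation with the largest such product is EF1.

For necessity, fix positive integers $k,a,b$, and consider the following $2k+1$ goods.\footnote{This two-agent profile is an integer version of the one used by \citet{Suksompong23}. That $P_k(b) > Q_k(a)$ is necessary for guaranteeing EF1 on all integer profiles was shown by \citet{CelineSuYu24}. We give the argument because we also need it under normalization and under favorable tie-breaking.}
\begin{itemize}
\item There are $2k$ \emph{common} goods, each worth $b$ to agent~$1$ and $a$ to agent~$2$.
\item There is one good~$s$, worth $b-1$ to agent~$1$ and $0$ to agent~$2$.
\end{itemize}
If $n\ge 3$, let $T := 2k(a+b)+b$ and add goods $e_3,\dots,e_n$.
Each agent $i\ge 3$ has value~$T$ for~$e_i$ and value~$0$ for every other good.
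Agents $1$ and~$2$ have value~$0$ for $e_4,\dots,e_n$, and their values for~$e_3$ are chosen so that $u_1(G) = u_2(G) = T$.
These two values are integers strictly between $0$ and~$T$.
In all cases, every agent can be given positive utility, and the profile belongs to~$\mathcal{C}$.

Let $A$ be an optimal allocation.
By Pareto optimality, it gives the common goods to agents $1$ and~$2$, and gives $e_i$ to agent~$i$ for each $i\ge 4$.
It also gives $s$ to agent~$1$, unless $b = 1$, in which case $s$ is worthless to everyone and can be ignored.
When $n\ge 3$, we claim that $e_3$ goes to agent~$3$.
Otherwise, it belongs to an agent $h\in\{1,2\}$, and agent~$3$ has utility~$0$, so $f(0)$ is finite.
Let $v := u_h(A_h)$.
Moving $e_3$ to agent~$3$ changes the welfare by
\[
\big(f(T) - f(v)\big) + \big(f(v - u_h(e_3)) - f(0)\big).
\]
Both terms are nonnegative because $u_h(e_3)\le v\le T$, and at least one is positive because $u_h(e_3) < T$.
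This contradicts optimality and proves the claim.

Among allocations of this form, the welfare depends only on the number~$\ell$ of common goods given to agent~$1$.
Up to an additive constant, it equals
\[
w_\ell := f((\ell+1)b-1) + f((2k-\ell)a).
\]
If $\ell\le k-1$, then agent~$1$ has utility at most $kb-1$, whereas she values the bundle of agent~$2$ at $kb$ or more after any one good is removed.
If $\ell\ge k+1$, then agent~$2$ has utility at most $(k-1)a$, whereas she values the bundle of agent~$1$ at $ka$ or more after any one good is removed.
Thus, an optimal allocation can be EF1 only if $\ell = k$.

If $f$ admits EF1 on~$\mathcal{C}$, it follows that $w_k\ge w_{k-1}$, that is, $P_k(b)\ge Q_k(a)$.
Since $k,a,b$ were arbitrary, \Cref{lem:rigid} yields~\eqref{eq:interlace}.
If $f$ guarantees EF1 on~$\mathcal{C}$, then moreover the allocations with $\ell = k-1$ are not optimal, so $P_k(b) > Q_k(a)$.
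\end{proof}

In our notation, Condition~6a of \citet{CelineSuYu24} states that $P_k(b) > Q_k(a)$ for all $k,a,b$, and their Condition~6b is the inequality of \Cref{lem:transfer} in strict form.
\Cref{lem:rigid,lem:transfer} show that the former implies the latter, and the converse was already known.

Condition~\eqref{eq:interlace} is easy to check for specific rules, because $\alpha$ must equal the limit of $f(t)/\ln t$.
We give three examples, all with $\alpha = 1$.
\begin{itemize}
\item The function $\ln x$ attains every left inequality of~\eqref{eq:interlace} with equality, and $\ln(x+1)$ attains every right one.
These are the two extreme fair rules: each increment of a fair rule lies between their corresponding increments, up to a common scaling factor.

\item Let $f(x) = \ln x$ for $x\ge 1$ and $f(0) = \ln c$, where $0 < c < 1$.
This is MNW with a utility of zero counted as~$c$.
It guarantees EF1 if and only if $c < 1/2$.
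For $c = 1/2$, it admits EF1 without guaranteeing it, so parts (a) and~(b) of \Cref{thm:integer} do differ.

\item For $c > -1$, consider the modified harmonic numbers $f(x) = \sum_{t=1}^x 1/(t+c)$.
With $\psi(k) := 1/\ln(1+1/k) - k$, condition~\eqref{eq:interlace} reads $\psi(k)-1\le c\le\psi(k)$.
The inequalities between the geometric, logarithmic, and arithmetic means give
\[
\sqrt{k(k+1)} < \frac{1}{\ln(1+1/k)} < k+\frac12
\]
for real $k > 0$.
Hence $\psi'(k) = 1/\big(k(k+1)\ln^2(1+1/k)\big) - 1$ is positive, and $\psi(k)$ increases to $1/2$ without reaching it.
The rule therefore guarantees EF1 if and only if $-1/2\le c\le 1/\ln 2-1$.
\end{itemize}

The proof of \Cref{thm:integer} needs a third agent in order to normalize the profile.
With two agents, normalization is a real restriction, as our second characterization shows.

\begin{theorem}
\label{thm:two}
On the class of normalized profiles with two agents, the following statements are equivalent.
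\begin{enumerate}[label=(\alph*)]
\item The function $f$ guarantees EF1.
\item The function $f$ admits EF1.
\item The function $s\mapsto f(e^s)$ is concave on $\mathbb{R}$.
\end{enumerate}
\end{theorem}

The new implication is that (b) implies~(c).
Its proof starts from the concavity of~$f$ itself.
\citet{CelineSuYu24} showed that concavity is necessary for~(a), and we check that it already follows from~(b).

\begin{lemma}
\label{lem:concave}
If $f$ admits EF1 on the normalized profiles with two agents, then $f$ is concave on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $t > 0$, let $k\ge 2$ be an integer, and consider $2k$ goods, each worth~$t$ to both agents.
An EF1 allocation gives each agent $k$ goods, so $2f(kt)\ge f((k-1)t) + f((k+1)t)$.
Hence $f$ is concave on the progression $t, 2t, 3t,\dots$.
Any three positive rationals lie in such a progression, so $f$ is concave on the positive rationals.
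Its restriction to them is then locally Lipschitz, and extends to a continuous concave function~$F$ on $(0,\infty)$.
For rationals $0 < r < x < r'$, monotonicity gives $F(r)\le f(x)\le F(r')$.
Letting $r$ and~$r'$ tend to~$x$ shows that $f(x) = F(x)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:two}]
Clearly, (a) implies~(b).
Assume~(b).
By \Cref{lem:concave}, $f$ has a right derivative~$f'_+$ on $(0,\infty)$, which is positive and non-increasing.
We claim that
\begin{align}
\label{eq:elasticity}
yf'_+(y)\ge xf'_+(x)\qquad\text{whenever } 0 < y < x\le 2y.
\end{align}

Suppose not, and write $p := f'_+(y)$ and $q := f'_+(x)$, so that $p\ge q > 0$ and $py < qx$.
Choose $\varepsilon\in(0,x-y)$ with $p(y+\varepsilon) < qx$, and then a positive integer~$m$ with $(y+\varepsilon)(1-1/m) > y$.
Consider the profile with goods $g_0,g_1,\dots,g_m$ in which
\begin{itemize}
\item $u_1(g_0) = y$ and $u_2(g_0) = 2y+\varepsilon-x$;
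\item $u_1(g_j) = (y+\varepsilon)/m$ and $u_2(g_j) = x/m$ for each $j\in\{1,\dots,m\}$.
\end{itemize}
All values are positive, and both agents have total utility $2y+\varepsilon$.
Let $A$ give $g_0$ to agent~$1$ and the other goods to agent~$2$, so that the utilities are $y$ and~$x$.
By the choice of~$m$, the allocation~$A$ violates EF1.

Since $p\ge q$ and $\varepsilon < x-y$, we have $pu_1(g_0) > qu_2(g_0)$.
By the choice of~$\varepsilon$, we also have $pu_1(g_j) < qu_2(g_j)$ for $j\ge 1$.
Thus $A$ is the unique allocation~$B$ that maximizes $pu_1(B_1) + qu_2(B_2)$.
Concavity gives $f(v)\le f(y) + p(v-y)$ and $f(v)\le f(x) + q(v-x)$ for all $v > 0$, and these bounds extend to $v = 0$ because $f$ is increasing.
Therefore, every allocation $B\ne A$ satisfies
\begin{align*}
f(u_1(B_1)) + f(u_2(B_2))
&\le f(y) + f(x) + \big(pu_1(B_1) + qu_2(B_2) - py - qx\big) \\
&< f(y) + f(x).
\end{align*}
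So $A$ is the only optimal allocation, contradicting~(b).
This proves~\eqref{eq:elasticity}.

Applying \eqref{eq:elasticity} repeatedly, we find that $tf'_+(t)$ is non-increasing on $(0,\infty)$.
The function $s\mapsto f(e^s)$ is continuous and has right derivative $e^sf'_+(e^s)$, so it is concave.
Hence (c) holds.

It remains to show that (c) implies~(a).\footnote{This direction can also be deduced from the sufficiency of Condition~2 of \citet{CelineSuYu24}, which extends the result of \citet{EckartPsVe24} on power means. We include a short direct proof.}
A concave, strictly increasing function on~$\mathbb{R}$ is unbounded below, so (c) implies that $f(0) = -\infty$.
Let $T := u_1(G) = u_2(G)$, and suppose that an optimal allocation~$A$ violates EF1, say for the pair $(1,2)$.
Take $g\in A_2$ as in~\eqref{eq:good}, and let
\[
y := u_1(A_1),\quad b := u_1(g),\quad z := u_1(A_2\setminus\{g\}),\quad x := u_2(A_2\setminus\{g\}),\quad a := u_2(g).
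\]
We have $y > 0$ because the welfare is finite, and $z > y$ because of the violation.
By~\eqref{eq:good}, $x/a\ge z/b > y/b$.

If $x\ge y$, let $\lambda := 1+a/x$.
By~(c), the difference $f(\lambda t) - f(t)$ is non-increasing in $t > 0$.
Since $\lambda y < y+b$, we get
\[
f(x+a) - f(x) = f(\lambda x) - f(x) \le f(\lambda y) - f(y) < f(y+b) - f(y).
\]
Moving $g$ to agent~$1$ thus increases the welfare, a contradiction.

If $x < y$, then $x < z$, and so $a\le bx/z < b$.
Give $A_2\setminus\{g\}$ to agent~$1$ and $A_1\cup\{g\}$ to agent~$2$.
Agent~$1$ now has utility $z > y$, and agent~$2$ has utility
\[
T - x > T - y = z + b > x + a = u_2(A_2).
\]
Both agents are better off than in~$A$, which is again a contradiction.
\end{proof}

Our results do not characterize the case that combines both restrictions with exactly two agents, that is, normalized integer profiles with $n = 2$.
The functions in \Cref{thm:integer}(b) and those in \Cref{thm:two} all guarantee EF1 there, and neither family contains the other: $\ln(x+1)$ belongs only to the first, and $-1/x$ only to the second.
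An exact description for this case remains open.

\end{document}
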